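\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Sharp Thresholds for Combustion in Random Media]{Sharp Mixing and Dimension Thresholds for Combustion in Random Media}
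\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much independence is needed for homogenization of reaction-diffusion equations with random ignition reactions. Zhang and Zlato\v s proved homogenization in dimensions $d\le 3$ for reactions that have finite ranges of dependence, or are approximated by such reactions at an algebraic rate. We show that in dimensions two and three it suffices that the dependence on scale $R$ decay like $(\ln R)^{-\gamma}$ with some $\gamma>1$. In three dimensions this exponent is optimal. We also show that the restriction on the dimension cannot be dropped: for each $d\ge4$, homogenization fails for a pure ignition reaction that is a uniform limit, at an algebraic rate, of reactions with finite ranges of dependence.
\end{abstract}
\maketitle

\section{Introduction}

The equation
\begin{equation}\label{1.1}
u_t=\Delta u+f(x,u,\omega)
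\end{equation}
on $(0,\infty)\times\R^d$ describes a fire in a random medium when $u\in[0,1]$ is the temperature and $f\ge0$ is an \emph{ignition reaction}, that is, one vanishing for small $u$. The burnt region grows linearly in time, so the long time dynamics is captured by the functions $u_\eps(t,x,\omega):=u(t/\eps,x/\eps,\omega)$. One speaks of \emph{homogenization} when these converge almost surely to a deterministic characteristic function that solves
\begin{equation}\label{1.2}
\bar u_t=c^*\Big(-\frac{\nabla\bar u}{|\nabla\bar u|}\Big)|\nabla\bar u|,
\end{equation}
with $c^*(e)$ the speed of a planar front with normal $e$.

In one dimension such speeds exist for stationary ergodic ignition reactions \cite{NR,Z1}. In several dimensions, Zlato\v s \cite{Z2} proved that the zone between $u\approx0$ and $u\approx1$ has bounded width if $d\le3$, and that this can fail if $d\ge4$. Lin and Zlato\v s \cite{LZ} reduced homogenization to existence of front speeds, and obtained it for isotropic media. Without isotropy the Hamiltonian in \eqref{1.2} need not be convex \cite{CLM,LZ}. For non-convex Hamilton-Jacobi equations, homogenization was proved under finite range of dependence by Armstrong and Cardaliaguet \cite{AC} (see \cite{FI} for recent work on geometric motions), while it can fail in ergodic media \cite{Zil,FS}.

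The closest work to ours, and the most general result for \eqref{1.1} with ignition reactions that we know of, is due to Zhang and Zlato\v s \cite{ZZ} (made quantitative in \cite{ZZ2}). For pure ignition reactions in dimensions $d\le3$, they prove homogenization when $f$ has a finite range of dependence, and also when $f$ is approximated by such reactions at an algebraic rate and decreases quantitatively near $u=1$. They point out that this leaves out many reactions with decaying correlations, and that it is unclear whether the restriction $d\le3$ is needed. Here we find the optimal logarithmic order of decay, and show that the restriction is needed in their result for approximable reactions.

Our positive result is proved in two steps. We first show that arrival times concentrate on each scale $R$. This uses a soft version of the stopping set argument of \cite{AC,ZZ}, and a multiscale bound in the spirit of those for greedy lattice paths \cite{Mar}. Each scale then has its own Hamiltonian $H_R$, and the main task is to prove that these converge. Adding up errors over dyadic scales loses too much, because exceptional boxes of density $p$ in $\R^3$ can occupy a fraction $p^{1/3}$ of a path. We show instead that $\limsup H_R$ is convex and $\liminf H_R$ is concave wherever the two differ, which is impossible. To do so we compare fronts with a wedge whose edge is steered around a hierarchy of defects (for such hierarchies see \cite{Gacs}, and for surfaces avoiding random obstacles see \cite{DDGHS}). Avoiding defects of density $p_k$ on the $k$th scale requires slopes of about $p_k^{1/2}$, and slopes from different scales are almost orthogonal. This is why summability of the $p_k$ marks the threshold.

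\subsection{Hypotheses and Main Results}
Let $(\Omega,\mathcal F,\PP)$ carry a group $\{\Upsilon_y\}_{y\in\R^d}$ of measure-preserving bijections. We call $f$ \emph{stationary} if $f(x,u,\Upsilon_y\omega)=f(x+y,u,\omega)$. It has \emph{range of dependence at most $r$} if its restrictions to any two sets in $\R^d$ at distance more than $r$ are independent. We write $B_r(S)$ for the $r$-neighborhood of $S$, $B_r:=B_r(0)$, and $\|g\|_U:=\sup_{U\times[0,1]}|g|$. Our reactions are the \emph{stationary pure ignition reactions} of \cite{ZZ}:

\begin{itemize}
\item[\textbf{(H)}] $f\ge0$ is stationary and $M$-Lipschitz in $x$ and $u$. There are $\theta_1\in(0,\frac12)$, $m_1>1$, and $\alpha_1>0$ such that $f=0$ for $u\in[0,\theta_1]\cup\{1\}$, while for $u\in[1-\theta_1,1]$ it is non-increasing in $u$ and at least $\alpha_1(1-u)^{m_1}$. If $\theta_{x,\omega}:=\inf\{u\,|\,f(x,u,\omega)>0\}$, then for each $\eta>0$, the infimum of $f(x,u,\omega)$ over all $(x,u,\omega)$ with $\theta_{x,\omega}+\eta\le u\le1-\theta_1$ is positive.
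\end{itemize}

For Lipschitz $c^*>0$ and open $A\subseteq\R^d$, the viscosity solution to \eqref{1.2} with initial datum $\one_A$ is $\one_{O_A}$ for an open set $O_A$ \cite[Theorem 5.3]{LZ}. The following is the conclusion of \cite[Theorem 1.3]{ZZ}.

\begin{definition}\label{D.1}
We say that $f$ \emph{homogenizes} if there is Lipschitz $c^*:\mathbb S^{d-1}\to(0,\infty)$ with the following property. Let $A$ be open, let $y_\eps\in\R^d$ be bounded, let $\psi_\eps\to0$, and let $u_\eps$ be rescaled solutions to \eqref{1.1} with values in $[0,1]$ and
\[
(1-\theta_1)\one_{A\setminus\overline{B_{\psi_\eps}(\partial A)}}\le u_\eps(0,\cdot+y_\eps,\omega)\le\max\{\one_{B_{\psi_\eps}(A)},\psi_\eps\}.
\]
Then almost surely $u_\eps(\cdot,\cdot+y_\eps,\omega)\to\one_{O_A}$ locally uniformly off $\partial O_A$.
\end{definition}

We measure dependence through couplings, allowing small errors in the values of $f$.

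\begin{itemize}
\item[\textbf{(M$_\gamma$)}] There is $A_0\ge1$ such that for any $R\ge r\ge2$ and any $U_1,\dots,U_n\subseteq B_R$ with mutual distances at least $r$, one can couple $f$ with mutually independent copies $f^1,\dots,f^n$ of $f$ so that
\[
\PP\Big(\max_i\|f-f^i\|_{U_i}>A_0(\ln r)^{-\gamma}\Big)\le A_0(R/r)^{A_0}(\ln r)^{-\gamma}.
\]
\end{itemize}

\begin{theorem}\label{T.1}
If $d\in\{2,3\}$ and $f$ satisfies \textbf{(H)} and \textbf{(M$_\gamma$)} with some $\gamma>1$, then $f$ homogenizes.
\end{theorem}

\begin{example}\label{E.1}
(a) Assume that for all large $n$ there are stationary $f_n$ with range of dependence at most $n$ and
\begin{equation}\label{1.3}
\PP\big(\|f-f_n\|_{B_n}>C(\ln n)^{-\gamma}\big)\le C(\ln n)^{-\gamma}.
\end{equation}
Then \textbf{(M$_\gamma$)} holds. Indeed, for $n\approx r/2$ the restrictions of $f_n$ to the $U_i$ are independent. We sample the $f^i$ independently from the conditional laws of $f$ given these restrictions, and use a union bound. Hypotheses (H4) and (H4') of \cite{ZZ} are algebraic forms of \eqref{1.3}. So for $d\in\{2,3\}$, Theorem \ref{T.1} contains \cite[Theorems 1.3 and 1.4]{ZZ}, and hypothesis (H3) from there is not needed.

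(b) Let $F_0$ be a homogeneous reaction satisfying \textbf{(H)}, let $\phi\ge0$ be a Lipschitz bump, and let $x_i$ be Poisson points with i.i.d.\ radii $\rho_i\ge1$. Then $f:=(1+\sup_i\phi(\frac{x-x_i}{\rho_i}))F_0(u)$ satisfies \eqref{1.3} as soon as $\E[\rho_1^d\ln^\gamma\rho_1]<\infty$.

(c) By Berbee's coupling lemma \cite{Ber}, \textbf{(M$_\gamma$)} holds if the $\beta$-mixing coefficient of any two subsets of $B_R$ at distance $r$ is at most $C(R/r)^C(\ln r)^{-\gamma}$. No approximating reactions are needed here.
\end{example}

Neither the exponent nor the dimension in Theorem \ref{T.1} can be improved. In both of the following results the convergence fails almost surely, for every choice of $c^*$, when $u_\eps(0,\cdot,\omega)=\one_{\{x_1<0\}}$.

\begin{theorem}\label{T.2}
For $d=3$ there is $f$ that satisfies \textbf{(H)} and \textbf{(M$_1$)} but does not homogenize.
\end{theorem}

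\begin{theorem}\label{T.3}
For each $d\ge4$ there is $f$ that satisfies \textbf{(H)}, equals a constant multiple of $1-u$ near $u=1$, and does not homogenize, although $\|f-f_n\|_\infty\le Cn^{-1/16}$ for some stationary $f_n$ with ranges of dependence at most $n$.
\end{theorem}

The reaction in Theorem \ref{T.3} satisfies (H3) and (H4) of \cite{ZZ}, so \cite[Theorem 1.4]{ZZ} is false in every dimension $d\ge4$.

\smallskip
\noindent\emph{Remarks.} 1. We do not decide whether all pure ignition reactions with \emph{exactly} finite range of dependence homogenize when $d\ge4$. Theorem \ref{T.3} shows that no proof of this can be stable under uniform approximation.

2. We make no claim of optimality for $d=2$.

\subsection{Organization of the Paper}
Section \ref{S2} contains deterministic estimates. We bound fluctuations of arrival times in Section \ref{S3}, prove convergence of their means in Section \ref{S4}, and deduce Theorem \ref{T.1} in Section \ref{S5}. Theorems \ref{T.2} and \ref{T.3} are proved in Sections \ref{S6} and \ref{S7}. Results from \cite{ZZ} are numbered as in its arXiv version.

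\section{Preliminaries and Notation}\label{S2}

In Sections \ref{S2}--\ref{S5} we assume the hypotheses of Theorem \ref{T.1}, with $\gamma<2$ without loss. Let $\cR$ be the set of deterministic reactions that obey the bounds in \textbf{(H)} with the same constants as $f$. Constants $C,c>0$ depend only on the hypotheses unless we say otherwise.

By \cite[Lemma 2.2]{ZZ}, there is $\theta^*\in(0,\theta_1/4]$ and, for each non-empty $S\subseteq\R^d$, a function $u_{0,S}$ with $(1-\theta^*)\one_S\le u_{0,S}\le(1-\theta^*)\one_{B_C(S)}$ that is a subsolution for every $g\in\cR$. Its construction commutes with translations. If $u$ is the solution with reaction $g$ and this initial datum, we let
\[
T_g(x;S):=\inf\{t\ge0\,|\,u(t,x)\ge1-\theta^*\},
\]
and we omit $g$ when $g=f(\cdot,\cdot,\omega)$. The next lemma collects \cite[Lemmas 2.1, 2.4 and Corollary 2.6]{ZZ}, which rest on \cite{Z2}.

\begin{lemma}\label{L.basic}
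For each $\beta\in(0,\theta^*]$ there are $C_\beta,\mu_\beta>0$ such that the following hold for all $g\in\cR$ and $S$, with $T=T_g(\cdot;S)$.

(i) $u_t\ge0$, and $u_t\ge\mu_\beta$ wherever $t\ge C_\beta$ and $u\in[\beta,1-\beta]$.

(ii) $|T(x)-T(y)|\le C(1+|x-y|)$, $S\subseteq\{T=0\}\subseteq B_C(S)$, and $\{T\le t+s\}\subseteq B_{C(1+s)}(\{T\le t\})$ for $t,s\ge0$.

(iii) If $t\ge T(x)+C_\beta$, then $u(t,x)\ge1-\beta$. If $u(t,x)\ge\beta$, then $x\in B_{C_\beta}(\{T\le t\})$ and $T(x)\le t+C_\beta$.

(iv) If $S'\subseteq B_r(S)$, then $T\le T_g(\cdot;S')+C(1+r)$.
\end{lemma}

The following comparison result is a variant of \cite[Lemmas 2.9 and 2.10]{ZZ} that does not require their hypothesis (H3).

\begin{lemma}\label{L.comp}
There is $C_0$, and for each $\eps\in(0,1)$ there are $\eta,K_\eps>0$, such that the following holds. Let $T=T_g(\cdot;S)$ and $T'=T_{g'}(\cdot;S')$, let $t,t',s\ge0$, and let $T(x)\le t+s$. With $B:=B_{C_0s+K_\eps}(x)$ and $s':=(1+\eps)s+K_\eps$, assume that

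(a) $T'\le t'$ on $B\cap\{T\le t\}$;

(b) $g(y,\cdot)\le g'(y,\cdot)+\eta$ for all $y\in B$ with $T(y)\le t+s'$ and $t'<T'(y)\le t'+s'$.

\noindent Then $T'(x)\le t'+s'$.
\end{lemma}

\begin{proof}
Let $u,u'$ be the two solutions, and let $\mu:=\mu_{\theta^*}$, $\beta:=\min\{\frac{\theta^*}2,\frac{\eps\mu}{2M}\}$, and $\eta:=\eps\min\{\frac\mu2,\mu_\beta\}$. For $r\in[0,s]$ and $y\in B':=B_{C_0s+C}(x)$ let
\[
w(r,y):=u'(t'+K'+(1+\eps)r,y)+\beta,\qquad D(r,y):=u(t+r,y)-w(r,y).
\]
We take $K'$ large depending on $\beta$, and $K_\eps$ larger still. By (a) and Lemma \ref{L.basic}(ii,iii), $w(0,y)\ge1$ wherever $u(t,y)\ge\beta$. So $D(0,\cdot)\le0$.

Consider a point where $D>0$. There $u'<1-\beta$, so $T'(y)>t'$. If $u'\le\theta^*$, then $w\le\theta_1$, so $g(y,u)\le MD$, while $w_r-\Delta w\ge0$. Otherwise $u$ and $u'$ both exceed $\theta^*$, so (b) applies and $g(y,u)\le g'(y,w)+\eta+MD$. In this case also
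\[
g'(y,w)+\eta\le g'(y,u')+\eps u'_t=w_r-\Delta w.
\]
For $u'\le1-\theta^*$ this follows from $M\beta+\eta\le\eps\mu$. For larger $u'$ it follows from monotonicity of $g'$ and $\eta\le\eps\mu_\beta$.

Hence $D_r\le\Delta D+MD$ where $D>0$. Comparison with $2e^{(M+1)r-\rho/\sqrt d}\sum_i\cosh(y_i-x_i)$, where $\rho$ is the radius of $B'$, gives $D(s,x)\le\theta^*/2$ when $C_0:=\sqrt d(M+1)$. So $u'\ge1-2\theta^*$ at $x$ at time $t'+K'+(1+\eps)s$, and Lemma \ref{L.basic}(iii) finishes the proof.
\end{proof}

A \emph{$\lambda$-observable in $U$} is a function $\Phi:\cR\to[0,\lambda]$ that is $\lambda$-Lipschitz with respect to $\|\cdot\|_U$. If $\Phi,\Phi'$ are $\lambda$-observables in two sets that lie in a ball of radius $R$ and are at distance at least $r$, then \textbf{(M$_\gamma$)} yields
\begin{equation}\label{cov}
|\Cov(\Phi(f),\Phi'(f))|\le C\lambda^2(R/r)^{A_0}(\ln r)^{-\gamma}.
\end{equation}
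A family $\Phi_R:\cR\to[0,C]$ is \emph{almost local in $U_R$} if for each $\eps>0$ there is $\eta>0$ such that, for all large $R$, $\|g-g'\|_{U_R}\le\eta$ implies $|\Phi_R(g)-\Phi_R(g')|\le\eps$. In this case
\begin{equation}\label{reg}
\tilde\Phi_R(g):=\inf_{g'\in\cR}\big(\Phi_R(g')+C\eta^{-1}\|g-g'\|_{U_R}\big)
\end{equation}
is a $C/\eta$-observable in $U_R$, and $\Phi_R-\eps\le\tilde\Phi_R\le\Phi_R$. Lemma \ref{L.comp} with $t=t'=0$ shows that $R^{-1}T_g(x;S)$ is almost local in $B_{C(1+r)R}(x)\setminus S$, uniformly over all $x,S$ with $d(x,S)\le rR$.

\section{Fluctuations of Arrival Times}\label{S3}

We start with a qualitative estimate.

\begin{proposition}\label{P.var}
For each $r\ge0$ we have
\[
v(r):=\limsup_{R\to\infty}\ \sup_{d(0,S)\le rR}\Var\big(R^{-1}T(0;S)\big)=0.
\]
\end{proposition}

\begin{proof}
We consider $r\le r_0$, let constants depend on $r_0$, and take $0<\delta\ll h\ll1$ and then $R$ large. By Lemma \ref{L.comp} we may assume that $S\subseteq B_{CR}$. Let $T:=T_g(\cdot;S)$ and $\tau_z:=T(z)/R$. If $\tau_0<h$ for some reaction, then $\tau_0\le Ch$ for all of them and the variance is at most $Ch^2$. So assume that $\tau_0\ge h$.

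Let $\mathcal Z:=\delta R\Z^d\cap B_{C'R}$, with $C'$ such that $B_{C'R/2}\supseteq\{T\le R\}$. Let $\varphi:\R\to[0,1]$ be $\delta^{-1}$-Lipschitz, equal to $1$ on $(-\infty,h]$ and to $0$ on $[h+\delta,\infty)$. For $J\subseteq\mathcal Z$ let
\[
w_J:=\prod_{z\in J}\varphi(\tau_z)\prod_{z\in\mathcal Z\setminus J}(1-\varphi(\tau_z)).
\]
These weights add up to $1$, and their number is independent of $R$. If $w_J(g)>0$, then Lemma \ref{L.basic}(ii) gives
\begin{equation}\label{3.1}
J\subseteq\{T\le(h+\delta)R\},\qquad\{T\le(h+3\delta)R\}\subseteq U_J:=B_{C_1\delta R}(J).
\end{equation}

The weight $w_J$ is almost local in $U_J$. Indeed, let $\|g-g'\|_{U_J}\le\eta$, and say $w_J(g)>0$. If one of $T_g(z;S)$ and $T_{g'}(z;S)$ is at most $(h+\delta)R$, we apply Lemma \ref{L.comp} with $t=t'=0$, $\eps<\delta$, and $s$ the smaller of these times. By \eqref{3.1}, its hypothesis (b) only involves points of $U_J$. So the two times differ by at most $\eps s+K_\eps$.

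Let $J^+:=B_{2C_1\delta R}(J)$ and $\sigma_J:=T_g(0;J^+)/R$, which is almost local in $B_{CR}\setminus J^+$. When $w_J(g)>0$, two applications of Lemma \ref{L.comp} with $g'=g$, together with \eqref{3.1}, give $|\tau_0-h-\sigma_J|\le C\delta$. Using \eqref{cov} and \eqref{reg} we thus obtain, with $o(1)$ uniform in $S$ as $R\to\infty$,
\begin{align*}
\Var\tau_0&\le\sum_J\E\big[w_J(\sigma_J-\E\tau_0)^2\big]+C\delta\\
&=\sum_J\E[w_J]\big(\Var\sigma_J+(\E\sigma_J-\E\tau_0)^2\big)+C\delta+o(1).
\end{align*}
If $\E w_J>0$, then $B_{chR}(S)\subseteq J^+\subseteq B_{ChR}(S)$. Hence $d(0,J^+)\le(r-ch)_+R$, and $|\sigma_J-\tau_0|\le Ch$ for all reactions. Taking $R\to\infty$ and $\delta\to0$ yields $v(r)\le v((r-ch)_+)+Ch^2$. Since $v(0)=0$, iteration gives $v(r)\le Ch$, and $h$ is arbitrary.
\end{proof}

For unit vectors $e$ let
\[
\tau_R(x,e):=R^{-1}T_g\big(x;\{y\,|\,(x-y)\cdot e\ge R\}\big),\qquad m_R(e):=\E\,\tau_R(0,e),
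\]
where the expectation is with $g=f$. By Lemmas \ref{L.basic} and \ref{L.comp}, uniformly as $R\to\infty$,
\begin{equation}\label{3.2}
c\le\tau_R\le C,\qquad|\tau_R(x,e)-\tau_R(x',e')|\le C\big(R^{-1}|x-x'|+|e-e'|\big)+o(1).
\end{equation}
With $K$ a large constant chosen in the next lemma, let
\[
Y_R(x):=\sup\big\{|\tau_R(p,e)-m_R(e)|\ \big|\ p\in B_{KR}(x),\ e\in\mathbb S^{d-1}\big\}.
\]
This is almost local in $B_{CR}(x)$. Proposition \ref{P.var} and \eqref{3.2} show that $Y_R(0)\to0$ in probability.

The next lemma traces the fire backward by one step. Let $S$ be a half-space with outer normal $e_0$, let $T:=T_g(\cdot;S)$, and define
\[
\cC:=\{w\,|\,w\cdot e_0\ge|w|/2\},\qquad T^-:=T,\qquad T^+(x):=\inf_{x+\cC}T.
\]
Note that $0\le T^+\le T$, so $\sigma T\ge\sigma T^\sigma$ for $\sigma=\pm$.

\begin{lemma}\label{L.step}
There is $K$ such that for each $\eps>0$ and all large $R$ the following holds. If $d(x,S)\ge KR$, $|e-e_0|\le\frac14$, and $\sigma=\pm$, then there is $x'\in B_{KR}(x)$ with $(x-x')\cdot e\ge R$ and
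\[
\sigma\big(T^\sigma(x)-T^\sigma(x')-m_R(e)\,(x-x')\cdot e\big)\ge-R\,(Y_R(x)+\eps).
\]
\end{lemma}

\begin{proof}
Let $H_p:=\{y\,|\,(p-y)\cdot e\ge R\}$. Fix $K_0\ge\sup\tau_R$ so that the ball in Lemma \ref{L.comp} has radius at most $K_0R/2$ when $s\le R\sup\tau_R$ and $R$ is large. We use that lemma with $g'=g$ and a parameter $\eps'\ll\eps$.

If $\sigma=-$, compare $T_g(\cdot;H_x)$ with $T$, taking $t=0$, $s=R\tau_R(x,e)$, and $t'=C+\sup_{H_x\cap B_{K_0R}(x)}T$. A point $x'$ where the supremum is almost attained then satisfies $T(x)\le T(x')+R(\tau_R(x,e)+\eps)$, which suffices.

Let $\sigma=+$. If $T(p)\ge K_0R$, there is $w'\in B_{K_0R}$ with $w'\cdot e\ge-R$ and
\begin{equation}\label{3.3}
T(p+w')\le t:=T(p)-R(\tau_R(p,e)-\eps/2).
\end{equation}
Otherwise $\{T\le t\}\cap B_{K_0R}(p)\subseteq H_p$, and Lemma \ref{L.comp} gives the false inequality $R\tau_R(p,e)\le(1+\eps')R(\tau_R(p,e)-\eps/2)+K_{\eps'}$.

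Pick $w\in\cC$ with $T(x+w)\le T^+(x)+1$. Then $w\cdot e\ge|w|/4$, and $T(x+w)\ge K_0R$ if $K$ is large. Let $K_1$ be a large constant. In both cases below we choose $\lambda\ge0$ so that $(x-x')\cdot e=R$.

If $|w|\le K_1R$, take $w'$ from \eqref{3.3} with $p=x+w$, and let $x':=x+w+w'-\lambda e_0$. Then $T^+(x')\le T(x+w+w')$, and the claim follows.

If $|w|>K_1R$, Lemma \ref{L.basic}(ii) gives $w'$ with $|w'|\le CK_0R$ and $T(x+w+w')\le T(x+w)-K_0R$. Let $w_1:=K_1Rw/|w|$ and $x':=x+w_1-\lambda e_0$. Then $\lambda\ge K_1R/4\ge3|w'|$, so $x+w+w'-x'=(w-w_1)+(w'+\lambda e_0)\in\cC$. Hence $T^+(x')\le T^+(x)+1-K_0R$, which again suffices.
\end{proof}

We can now make the concentration quantitative.

\begin{proposition}\label{P.tail}
For each $\eps>0$ there is $C_\eps$ such that $\PP(Y_R(0)>\eps)\le C_\eps(\ln R)^{-\gamma}$ for all large $R$.
\end{proposition}

\begin{proof}
Let $N$ be a large integer, $n:=\lceil\gamma\ln\ln R\rceil$, $r:=RN^{-n}$, and $\kappa:=(\ln r)^{-\gamma}\le C(\ln R)^{-\gamma}$. By \eqref{reg} there are $\lambda$-observables $Z_z\le C$ in $B_{Cr}(rz)$, for $z\in\Z^d$ and with $\lambda=\lambda(\eps)$, such that $Y_r\le Z_z+\eps$ on $r(z+[0,1)^d)$ and $\sup_z\|Z_z\|_{L^4}\to0$ as $R\to\infty$.

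A \emph{chain} is a finite sequence in $\Z^d$ with $|i-i'|-K'\le|z_i-z_{i'}|\le K'|i-i'|$, where $K':=K+2d$. For a cube $Q$ of the grid of side $N^j$, let $X_j(Q)$ be the largest average of $Z_z$ along a chain of $N^j$ points that starts in $Q$. This is a $\lambda$-observable in the $CN^jr$-neighborhood of $rQ$. Call two cubes \emph{distant} if these neighborhoods are at least $N^jr$ apart.

We define $t_j,\nu_j$ so that $W(Q):=(X_j(Q)-t_j)_+$ satisfies $\|W(Q)\|_{L^4}\le\nu_j$ for all $Q$, starting from $t_0:=0$ and some $0<\nu_0=o(1)$. A chain of $N^{j+1}$ points that starts in a given cube $Q'$ splits into $N$ chains, which start in a fixed family of $CN^d$ cubes. All but $C$ of these $N$ starting cubes are distant from the one among them with the largest $W$. So for any $s>0$,
\[
(X_{j+1}(Q')-t_j-s)_+\le\frac CN\max_QW(Q)+\max_{Q,\tilde Q\text{ distant}}\big(\min\{W(Q),W(\tilde Q)\}-s\big)_+.
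\]
The first term has $L^4$ norm at most $CN^{d/4-1}\nu_j\le\nu_j/4$, which fixes $N$. Next, $G:=(W-s)_+^2$ has $\E G\le\nu_j^4/s^2$, so \eqref{cov} gives $\E[G(Q)G(\tilde Q)]\le\nu_j^8/s^4+C\lambda^2\kappa$. With $s:=C_2\nu_j$ for a large $C_2$, the second term thus has $L^4$ norm at most $\nu_j/4+C\lambda^{1/2}\kappa^{1/4}$. We can therefore take
\[
t_{j+1}:=t_j+C_2\nu_j,\qquad\nu_{j+1}:=\nu_j/2+C\lambda^{1/2}\kappa^{1/4}.
\]
Then $\nu_n\le C_\eps\kappa^{1/4}$ and $t_n\le C\nu_0+C_\eps n\kappa^{1/4}=o(1)$. So $\PP(X_n(Q)>\eps)\le C_\eps\kappa$.

Now let $p\in B_{KR}$ and $S:=\{y\,|\,(p-y)\cdot e\ge R\}$. Starting at $p$, apply Lemma \ref{L.step} with scale $r$ and $e_0=e$ until the distance to $S$ drops below $Kr$. This takes at most $N^n$ steps, and the cubes of side $r$ containing the successive points form the beginning of a chain of $N^n$ points. Adding the inequalities for each sign $\sigma$, we obtain
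\[
|\tau_R(p,e)-m_r(e)|\le\max_QX_n(Q)+3\eps,
\]
with the maximum over a bounded number of cubes that do not depend on $p,e$. Taking expectations shows that $|m_R-m_r|\le5\eps$ for large $R$. Hence $\PP(Y_R(0)>9\eps)\le C_\eps\kappa$.
\end{proof}

\section{Convergence of the Mean Propagation Speeds}\label{S4}

\begin{proposition}\label{P.mean}
The limit $m(e):=\lim_{R\to\infty}m_R(e)$ exists for each $e$.
\end{proposition}

For $q\ne0$ let $H_R(q):=|q|/m_R(q/|q|)$. The proposition is a consequence of the following lemma, whose proof occupies the rest of this section.

\begin{lemma}\label{L.ridge}
There is $\delta_0>0$ such that the following holds when $q_0\neq0$, $|\nu|\le\delta_0|q_0|$, and $\sigma=\pm$. If
\[
\limsup_{R\to\infty}\max_{\theta=\pm1}\sigma\big(H_R(q_0+\theta\nu)-1\big)<0\quad\text{and}\quad\liminf_{R\to\infty}\sup_{|\theta|\le1}\sigma\big(H_R(q_0+\theta\nu)-1\big)<0,
\]
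then $\limsup_{R\to\infty}\sigma(H_R(q_0)-1)\le0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P.mean}]
By \eqref{3.2}, the functions $\overline H:=\limsup H_R$ and $\underline H:=\liminf H_R$ are continuous, positive, and $1$-homogeneous. Assume that $\underline H(q_*)<\lambda<\overline H(q_*)$. On a small ball $O$ around $q_*$ we then have $\overline H>\lambda$ and $\liminf_R\sup_OH_R<\lambda$. Let $q_0\pm\nu\in O$ and $\mu>\max\overline H(q_0\pm\nu)$. Lemma \ref{L.ridge} with $\sigma=+$, applied to $q_0/\mu$ and $\nu/\mu$, gives $\overline H(q_0)\le\mu$. So $\overline H$ is quasiconvex on $O$, and by homogeneity it is convex near $q_*$. The case $\sigma=-$ shows in the same way that $\underline H$ is concave near $q_*$.

Assume now that $\kappa:=\max\overline H/\underline H>1$. The function $\overline H-\kappa\underline H\le0$ is convex near each of its zeros, so it vanishes near them. Since $\R^d\setminus\{0\}$ is connected, it vanishes identically. Thus $\underline H$ is locally concave everywhere. But if $q_*$ minimizes $\underline H$ on the unit sphere, then $\underline H(q_*\pm\nu)>\underline H(q_*)$ for all $0\neq\nu\perp q_*$, a contradiction.
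\end{proof}

\subsection{A hierarchy of defects}
Fix $q_0,\nu,\sigma$ as in Lemma \ref{L.ridge}. We may assume that $q_0,\nu$ are linearly independent, as otherwise the claim follows from homogeneity. There is $\eps>0$ such that
\begin{equation}\label{4.1}
\sigma\big(m_R(q/|q|)-|q|\big)\ge4\eps
\end{equation}
holds for $q=q_0\pm\nu$ and all large $R$, and also for all $q\in[q_0-\nu,q_0+\nu]$ and some arbitrarily large $R$. Constants may now depend on $q_0,\nu,\eps$, but not on the large integer $k_0$ below. We use the coordinates $s:=-q_0\cdot x$, $y:=\nu\cdot x$, and a third linear coordinate $z$, which is to be ignored when $d=2$.

Fix $\gamma'\in(1,\gamma)$, $\alpha>0$, and $I\in\mathbb N$ with
\begin{equation}\label{4.2}
(A_0+3)\alpha<\gamma-\gamma'\qquad\text{and}\qquad1<2I\alpha<\gamma'.
\end{equation}
Let $R_{k_0-1}\ge e^{k_0}$ be a large scale for which \eqref{4.1} holds on the whole segment. Let $R_{k+1}:=\lceil k^\alpha\rceil R_k$, so that $\ln R_{k-1}\ge k$. A \emph{$k$-box} $Q$ is a cube of the grid of side $R_k$ in our coordinates. Its \emph{children} are the $(k-1)$-boxes in it, and $Q^*$ is the concentric cube of side $3R_k$. A \emph{$k$-slab} is a set $\{|y-a-bs|\le R_k\ln k\}$ with $a\in\R$ and $|b|\le1$.

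Given $\eta>0$ and $J\in\mathbb N$, we say that a $k$-box $Q$ with $k\ge k_0$ is an \emph{$\eta$-defect} of $g\in\cR$ if one of the following holds.
\begin{itemize}
\item[(D1)] For some $g'\in\cR$ with $\|g-g'\|_{Q^*}<\eta$ we have $Y_{R_{k-1}}>\eps$ somewhere in $Q$.
\item[(D2)] For some $j\ge k_0$ with $k-I\le j<k$ and some $j$-slab $\Sigma$, more than $J$ children of $Q$ contain a $j$-box that meets $\Sigma$ and is an $\eta$-defect of $g$.
\end{itemize}
By induction, this is an open condition on $g|_{Q^*}$, and an $\eta$-defect $Q$ of $g$ is an $(\eta+\eta')$-defect of every $\tilde g$ with $\|g-\tilde g\|_{Q^*}\le\eta'$.

\begin{lemma}\label{L.defect}
There are $\eta,J$ such that if $k_0$ is large, each $k$-box is an $\eta$-defect of $f$ with probability at most $k^{-\gamma'}$.
\end{lemma}

\begin{proof}
Since $Y_R$ is almost local, there is $\eta>0$ such that (D1) with $2\eta$ in place of $\eta$ forces $Y_{R_{k-1}}>\eps/2$ somewhere in $Q$ for $g$ itself. By Proposition \ref{P.tail}, this has probability at most $Ck^{3\alpha-\gamma}$. Let $\eta_k:=\eta+C_1\sum_{i>k}i^{-\gamma}\le2\eta$, with $C_1$ a large constant. We prove the bound for $\eta_k$-defects by induction on $k$.

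Split the children $Q'$ of $Q$ into $4^d$ classes so that within a class the sets $(Q')^*$ are $cR_{k-1}$-separated. For each class, \textbf{(M$_\gamma$)} replaces $f$ on these sets by independent copies, with error at most $C_1k^{-\gamma}$, outside an event of probability $Ck^{A_0\alpha-\gamma}$. This turns $\eta_k$-defects of level $j<k$ into $\eta_j$-defects of the copies.

A $j$-slab meets at most $Ck^{2I\alpha}\ln k$ of the $j$-boxes in $Q$. By the induction hypothesis and \eqref{4.2}, the expected number of $\eta_j$-defects among them is at most $k^{-\beta}$, for some fixed $\beta>0$. By independence, the probability that $J'$ children from one class contain such defects is at most $k^{-\beta J'}$. The collection of $j$-boxes in $Q$ met by a slab is determined by the position of $(a,b)$ relative to $O(k^2)$ lines, so there are at most $Ck^4$ such collections. With $J'\beta\ge6$ and $J:=4^dJ'$, the total probability is at most $Ck^{(A_0+3)\alpha-\gamma}+Ck^{-2}\le k^{-\gamma'}$.
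\end{proof}

\subsection{Avoiding the defects}
The next lemma is deterministic. Fix $P\ge1$. For a $k$-box $Q$, let $\hat Q$ be its closed $PR_k$-neighborhood in the maximum norm of our coordinates. Let $L_k:=R_{k+I}$ and $\ell_k:=L_k/R_k\ge k^{I\alpha}$.

\begin{lemma}\label{L.avoid}
Let $k_0$ be large, depending on $P$ and $J$. Let $\cD$ be a finite family of boxes with levels in $[k_0,k_1]$. Assume that for $j<k\le j+I$ and any $j$-slab $\Sigma$, each $k$-box not in $\cD$ has at most $J$ children containing a $j$-box from $\cD$ that meets $\Sigma$.

Then one can assign to each $P$-Lipschitz $z:[0,\infty)\to\R$ a smooth function $h$ with $|h|\le R_{k_1}\ln k_1$ and a set $\cB\subseteq[0,\infty)$, both determined on each $[0,s]$ by $z|_{[0,s]}$, so that

(i) $(s,h(s),z(s))\notin\hat Q$ for all $Q\in\cD$ and $s\notin\cB$;

(ii) for all $D\ge R_{k_1+1}$ we have
\[
\int_0^D|h'|\,ds+\big|[0,D]\cap(\cB+[0,L_{k_0}])\big|\le\delta_{k_0}D,
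\]
where $\delta_{k_0}$ depends only on $k_0$ and tends to $0$ as $k_0\to\infty$.
\end{lemma}

\begin{proof}
We construct $h=\sum_{k=k_0}^{k_1}h_k$, and write $h_{>k}$, $h_{\ge k}$, $h_{<k}$ for the partial sums. At each time $t\in L_k\mathbb N_0$ we define $h_k$ on $[t,t+L_k]$, treating higher levels first. Let $\lambda_t(s):=h_{>k}(t)+h'_{>k}(t)(s-t)$ and
\[
\cN_t:=\big\{t\le s\le t+2L_k,\ \ |z-z(t)|\le3PL_k,\ \ |y-\lambda_t(s)|\le\tfrac34R_k\ln k\big\}.
\]
Call a $k$-box $Q\in\cD$ a \emph{threat} if $\hat Q$ meets $\cN_t$. We look for a number $a_t$ with $|a_t|\le\frac12R_k\ln k$ and an interval $I_t\subseteq[t,t+L_k]$ of length $L_k/\ln k$ such that for all threats $Q$,
\begin{equation}\label{4.3}
|y-\lambda_t(s)-a_t|\ge2R_k\quad\text{and}\quad s\notin I_t\qquad\text{whenever }(s,y,z)\in\hat Q.
\end{equation}
If they exist, then $h_k$ moves smoothly from its previous value to $a_t$ during $I_t$, and is constant otherwise. When $t=0$ we let $h_k\equiv a_0$ on $[0,L_k]$ instead. If they do not exist, $h_k$ keeps its previous value (zero when $t=0$). Thus
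\begin{equation}\label{4.4}
|h_k|\le\tfrac12R_k\ln k,\qquad|h_k'|\le\frac{C\ln^2k}{\ell_k},\qquad|h_k''|\le\frac{C\ln^3k}{\ell_k^2R_k}.
\end{equation}
It follows that $|h_{<k}|<R_k$ and $L_k^2|h''_{>k}|\le Ck^{-\alpha}R_k\ln^3k$. So $|h_{>k}-\lambda_t|\le R_k$ on $[t,t+2L_k]$, and $h'_{>k}$ varies by less than $\frac1{10}$ on intervals of length $3L_k$. We let
\[
\cB:=\big\{s\ \big|\ |h'_{>k}(s)|>\tfrac12\text{ for some }k\ge k_0\big\}.
\]

To prove (i), fix $s_*\notin\cB$. We show by downward induction on $k$ that for each $k$-box $Q\in\cD$,
\begin{equation}\label{4.5}
(s,y,z)\in\hat Q,\quad s\ge0,\quad|s-s_*|\le L_k,\quad|z-z(s)|\le PL_k\quad\Longrightarrow\quad|y-h_{\ge k}(s)|\ge R_k.
\end{equation}
Together with $|h_{<k}|<R_k$, this yields (i).

Consider any $t\in L_k\mathbb N_0\cap[s_*-3L_k,s_*+L_k]$. Then $|\lambda_t'|\le1$, so all threats meet one $k$-slab. For $j>k$, each point of $\cN_t$ satisfies $|s-s_*|\le L_j$, $|z-z(s)|\le PL_j$, and $|y-h_{\ge j}(s)|<R_j$. By \eqref{4.5} at level $j$, no box of level above $k$ that contains a threat belongs to $\cD$. The threats lie in at most $CP$ boxes of level $k+I$, so our hypothesis on $\cD$ bounds their number by $CPJ^I$. Each threat excludes an interval of length $CPR_k$ for $a_t$, and one of the same length for $I_t$. Since $k_0$ is large, \eqref{4.3} can be achieved at all these times $t$.

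Now let $(s,y,z)$ violate \eqref{4.5}, with $s\in[t,t+L_k]$. This point lies in $\cN_t$, and also in $\cN_{t-L_k}$ if $t>0$. So $Q$ is a threat at both times. Hence $s\notin I_t$, and $h_k(s)$ equals $a_t$ or $a_{t-L_k}$. But then \eqref{4.3} gives $|y-h_{\ge k}(s)|\ge R_k$, a contradiction.

For (ii), integration by parts and \eqref{4.4} give
\[
\Big|\int_0^{2D}h'_{<k}h'_k\,ds\Big|\le CR_k+CD\,\ell_k^{-2}\ln^3k.
\]
Therefore
\[
\frac1D\int_0^{2D}(h')^2ds\le C\sum_{k\ge k_0}k^{-2I\alpha}\ln^4k+Ck_0^{-\alpha},
\]
which tends to $0$ as $k_0\to\infty$ because $2I\alpha>1$. If $s\in\cB+[0,L_{k_0}]$, then for some $k$ we have $|h'_{>k}|\ge\frac13$ on $[s,s+L_k]$. So $|h'|$ has average at least $\frac14$ there. Also $k\le k_1-I$ by \eqref{4.4}, so $L_k\le D$. By the Vitali covering lemma, such $s\in[0,D]$ form a set of measure at most $C\int_0^{2D}|h'|$.
\end{proof}

\subsection{Proof of Lemma \ref{L.ridge}}
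Let $P$ be a large constant, then fix a large $k_0$, and let $D\to\infty$. Define $k_1$ by $R_{k_1+1}\le D<R_{k_1+2}$, so that $R_{k_1}\ln k_1=o(D)$. Let $\cD$ be the family of $\eta$-defects of $f$ that meet $B_{C_3D}$, with $C_3$ a large constant. By Lemma \ref{L.defect}, the probability that one of them has level above $k_1$ is at most $Ck_1^{3\alpha-\gamma'}+C\sum_{k>k_1}k^{-\gamma'}=o(1)$. We work outside this event, and then (D2) shows that Lemma \ref{L.avoid} applies to $\cD$.

Let $S:=\{q_0\cdot x\le-D\}$, with $T^\sigma$ as in Lemma \ref{L.step}. Let $\psi$ be the even convex function with $\psi(0)=0$ and $\psi'(y)=\min\{y/(PR_{k_0-1}),1\}$ for $y\ge0$. We construct points $x_0=0,x_1,\dots$ with coordinates $(s_n,y_n,z_n)$ and increasing $s_n$. The function $z(\cdot)$ interpolates $z(s_n)=z_n$ linearly and is constant after the last point, and $h,\cB$ are from Lemma \ref{L.avoid}. Once $x_n$ is known, so are $r_n:=y_n-h(s_n)$ and whether $s_n\in\cB$.

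We stop when $d(x_n,S)<KR_{k_1}$. Otherwise, let $k$ be the largest integer in $[k_0,k_1]$ with $|r_n|\ge PR_k$. If there is none, or if $s_n\in\cB$, let $k:=k_0-1$. Let $q:=q_0-\sigma\psi'(r_n)\nu$, and obtain $x_{n+1}$ from Lemma \ref{L.step} with scale $R_k$ and $e=q/|q|$. If $\delta_0$ is small, then $s_{n+1}-s_n\ge|q_0|R_k/2$. So $z(\cdot)$ is $P$-Lipschitz and all $x_n$ lie in $B_{C_3D}$. Consider
\[
\Phi_n:=\sigma\big(T^\sigma(x_n)-q_0\cdot x_n\big)+\psi(r_n).
\]

Let $s_n\notin\cB$. Then the $(k+1)$-box containing $x_n$ is not a defect. This is clear if $k=k_1$, and otherwise it follows from Lemma \ref{L.avoid}(i) because $|r_n|<PR_{k+1}$. Hence $Y_{R_k}(x_n)\le\eps$. Also \eqref{4.1} holds for $q$ and $R_k$, because $q=q_0\pm\nu$ when $k\ge k_0$. So Lemma \ref{L.step} gives
\[
\sigma\big(T^\sigma(x_{n+1})-T^\sigma(x_n)-q\cdot(x_{n+1}-x_n)\big)\le-2\eps R_k.
\]
Moreover, $\psi(r_n+y_{n+1}-y_n)\le\psi(r_n)+\psi'(r_n)(y_{n+1}-y_n)+\eps R_k$ when $P$ is large. Indeed, $\psi$ is affine on the relevant interval if $k\ge k_0$, and $\psi''\le1/(PR_k)$ if $k=k_0-1$. As $\psi$ is $1$-Lipschitz, we obtain
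\[
\Phi_{n+1}\le\Phi_n+|h(s_{n+1})-h(s_n)|.
\]
If $s_n\in\cB$, the same holds with an extra term $C(s_{n+1}-s_n)$, and then $[s_n,s_{n+1}]\subseteq\cB+[0,L_{k_0}]$.

We have $\Phi_0=\sigma T^\sigma(0)+o(D)$, while $\Phi_n\ge\sigma D-o(D)$ at the last point. So Lemma \ref{L.avoid}(ii) shows that with probability $1-o(1)$,
\[
\sigma\big(T(0;S)-D\big)\ge-C\delta_{k_0}D-o(D).
\]
Taking expectations gives $\liminf_R\sigma(m_R(q_0/|q_0|)-|q_0|)\ge-C\delta_{k_0}$, and we let $k_0\to\infty$. \qed

\section{Deterministic Front Speeds and Proof of Theorem \ref{T.1}}\label{S5}

Let $S_{e,y}:=\{x\,|\,(x-y)\cdot e\le0\}$. We use the following criterion, which is \cite[Theorems 4.4(i) and 5.4]{LZ} in the form applied in \cite[Section 6.1]{ZZ}. A reaction satisfying \textbf{(H)} homogenizes if for each $e$ there is $c^*(e)>0$ such that almost surely the following hold for all $\delta,\Lambda>0$, uniformly in $|x|,|y|\le\Lambda t$ as $t\to\infty$.
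\begin{itemize}
\item[(a)] The solution with initial datum $u_{0,S_{e,y}}$ tends to $1$ where $(x-y)\cdot e\le(c^*(e)-\delta)t$, and to $0$ where $(x-y)\cdot e\ge(c^*(e)+\delta)t$.
\item[(b)] For all small enough $a>0$, depending on $\delta$, the solution with initial datum $\max\{\one_{S_{e,y}},a\}$ has upper limit at most $a$ in the second region.
\end{itemize}

Since $\gamma>1$, the bounds in Proposition \ref{P.tail} are summable along any geometric sequence of scales. The Borel-Cantelli lemma, stationarity, Lemma \ref{L.basic}(iv), and Proposition \ref{P.mean} now show that almost surely $\sup_{|x|\le\Lambda R}|\tau_R(x,e)-m(e)|\to0$ for all $\Lambda$ and $e$. Thus
\[
T(x;S_{e,y})=m(e)\,((x-y)\cdot e)_++o(t)
\]
uniformly in $|x|,|y|\le\Lambda t$, and Lemma \ref{L.basic}(iii) yields (a) with $c^*(e):=1/m(e)$.

Let $u$ be the solution in (a) and let $\eps>0$. The computation in the proof of Lemma \ref{L.comp}, with $g=g'$ and $\eta=0$, shows that $\min\{u(K'+(1+\eps)t,x)+a,1\}$ is a supersolution when $a$ is small and $K'=K'(a)$ is large. Initially it lies above $\max\{\one_{S_{e,y}},a\}$. So (b) follows from (a) by taking $\eps$ small depending on $\delta$. \qed

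\section{Proof of Theorem \ref{T.2}}\label{S6}

\subsection{Reactions built from heat sources}
Both counterexamples use the following construction. We work with $v:=\Theta u$ for a large $\Theta$, and always take $v(0,\cdot)=\Theta\one_{\{x_1<0\}}$. Let $p_s$ be the heat kernel, $\Gamma:=\int_0^\infty p_s\,ds$, and $\chi(x):=\min\{1,2(1-|x|)_+\}$.

A \emph{site} $z$ carries a Lipschitz bump $\chi_z\ge0$ supported in a ball $B_z$, and a Lipschitz \emph{threshold} $\vartheta_z$ on $B_z$. These will be uniformly bounded and Lipschitz, with $\inf\vartheta_z>0$ and with bounded overlap of the balls. The \emph{potential} of a set $S$ of sites is $\Gamma*\sum_S\chi_z$. For small $\delta$ and large $\Lambda$ let
\begin{gather*}
\Psi_z(x,v):=\big(\chi_z(x)-\delta(\Theta-v)_+\big)_+,\qquad F_z(x,v):=\min\{\Psi_z(x,v),\Lambda(v-\vartheta_z(x))_+\},\\
F(x,v):=\min\Big\{\delta(v-\tfrac\Theta2)_++\sum_zF_z(x,v),\ \Lambda'(\Theta-v)\Big\},\qquad f(x,u):=\Theta^{-1}F(x,\Theta u).
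\end{gather*}
Here $\Lambda'$ is so large that the last minimum equals its first entry for $v\le\Theta/2$. That entry increases on $[0,\Theta]$ with slope at least $\delta$ once it is positive. So $f$ obeys the bounds in \textbf{(H)}, and it equals $\Lambda'(1-u)$ near $u=1$.

A site is \emph{lit at time $t_0$} if $\Lambda(v-\vartheta_z)\ge\max\chi_z$ on $[t_0,\infty)\times B_z$, in which case $F_z(x,v)=\Psi_z(x,v)$ there. Since $v\ge\Theta/2$ on $\{x_1\le0\}$ at all positive times, sites with balls in $\{x_1<0\}$ are lit at time $0$ when $\Theta$ is large.

\begin{lemma}\label{L.bar}
(i) Let $S,S'$ be disjoint finite sets of sites whose union has potential at most $\Theta/2$, and let the sites in $S$ be lit at time $t_0$. Then $v(t_0+\cdot,\cdot)\ge\underline v$, where $\underline v$ is the solution with reaction $\sum_S\Psi_z+\sum_{S'}F_z$ and zero initial datum. Also $\underline v_t\ge0$.

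(ii) Let $E>0$ satisfy $E_t-\Delta E\ge\delta E$ and $E(0,\cdot)\ge v(0,\cdot)$. Let $\cA(t)$ be an increasing family of sets of sites, and let $w$ solve $w_t=\Delta w+\sum_{\cA(t)}\Psi_z(x,E+w)$ with $w(0,\cdot)=0$. Assume that $w\le\Theta/4$ where $E\le\Theta$, and that $E+w\le\vartheta_z$ on $B_z$ whenever $z\notin\cA(t)$. Then $v\le E+\Theta/4$.
\end{lemma}

\begin{proof}
(i) We have $\underline v\le\Theta/2$, and $v$ is a supersolution of the equation for $\underline v$ where $v\le\Theta/2$. Monotonicity holds because $0$ is a subsolution. (ii) The function $E+w$ is a supersolution where $E<\Theta$, and it is at least $\Theta$ elsewhere.
\end{proof}

Assume that the convergence in Definition \ref{D.1} holds at some $\omega$ for our initial datum. Its limit is $\one_{\{x_1<c^*t\}}$, with $c^*=c^*(e_1)$. So along sequences $t\to\infty$ and $|x|\le Ct$,
\begin{equation}\label{6.1}
u(t,x)\to1\ \text{ if }\limsup x_1/t<c^*,\qquad u(t,x)\to0\ \text{ if }\liminf x_1/t>c^*.
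\end{equation}

\subsection{The example in three dimensions}
As in \cite{Zil,FS}, we place thin fast and slow structures on all scales. Constants $C,c$ here are universal. We choose in turn a small $\eta$, a large integer $n$, a small $h$, a large $\Lambda$, a large $\Theta$, and a small $\delta$. Let $\ell:=\ln(1/\eta)$.

Each $\chi_z$ is a multiple of $\chi((x-z)/h)$ with mass $4\pi h$. The \emph{unit} at $p\in\R^3$ consists of two \emph{wires}. These are rows of sites with spacing $h$ that run from $p$ toward $p+(1,\pm1,0)$ and stop at distance $\eta$ from those points. The first $n$ sites of each wire have threshold $\frac32\ell$, and the others have threshold $10\ell$. The \emph{inputs} of this unit are the units at $p+(-1,\pm1,0)$.

A \emph{plate} of scale $k$ centered at $y$ is the square $y+[-2^k,2^k]^2\times\{0\}$, with units at its points $y+(i,j,0)$, $i+j$ even. A \emph{wall} of scale $k$ is a square $y+[-2^k,2^k]\times\{0\}\times[-2^k,2^k]$, with no units. For each $k\ge1$, place plates and walls at the points of independent Poisson processes of intensity $k^{-1}8^{-k}$. Then delete each unit that is within distance $10$ of another square of equal or larger scale. Remaining units of different plates are at least $10$ apart, and the resulting $f$ satisfies \textbf{(H)}.

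Using only squares with $2^k\le r/100$ gives a reaction with range of dependence at most $r$. It differs from $f$ on $B_r$ with probability at most $C\sum_{2^k>r/100}k^{-1}8^{-k}4^kr\le C/\ln r$. So \textbf{(M$_1$)} holds by Example \ref{E.1}(a).

Let $R:=2^k$. The events that a plate of scale $k$ is centered in $B_{R/100}$ are independent for different $k$ and have probabilities at least $c/k$. The probability that such a plate exists and another square of scale at least $k$ meets $B_{4R}$ is at most $C/k^2$. So almost surely there are infinitely many $k$ for which such a plate exists and no other square of scale at least $k$ meets $B_{4R}$. The same holds for walls. We let $t_k:=\eps_0R$, where $\eps_0\le10^{-3}$ is small depending on the Lipschitz constant of $F$.

\emph{Plates force $c^*\ge50$.} We use Lemma \ref{L.bar}(i) with $S'=\emptyset$. Since $\delta$ is small, replacing $\Psi_z$ by $\chi_z$ changes the bounds below by at most $1$. If $n$ consecutive sites of a wire are lit, then after time $(3nh)^2$ we have $v\ge c\ln n-1\ge11\ell$ on the ball of the next site. So a wire is lit within time $Cn^2h\le\eta$ after its first $n$ sites are.

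Next, $\int_0^tp_s\,ds\ge\Gamma-Ct^{-1/2}$. Take $t=\eta^{1/5}$, and use the sites of an input within distance $\sqrt t$ of $p$. Once lit, they contribute at least $\ln(\sqrt t/\eta)-C=0.9\ell-C$ on the first $n$ sites of both wires at $p$ after time $t$. Hence a unit is lit within time $2\eta^{1/5}\le\frac1{100}$ after both its inputs are.

The units of our plate are not deleted, and those with $p_1\le-2$ are lit at time $0$. So a unit with $p_1\ge50t_k$ is lit at time $t_k$, and \eqref{6.1} yields $c^*\ge50$.

\emph{Walls force $c^*\le12$.} Let $y$ be the center of our wall. Deleting all units with $|p_2-y_2|\le3$ does not change $F$ on $B_{R/2}$. By the barrier from the proof of Lemma \ref{L.comp}, it changes $v$ by $o(1)$ on $[0,t_k]\times B_{R/4}$. So we may assume that there are no such units.

Let $E:=\Theta e^{6t-x_1}\cosh(2(x_2-y_2))$, so that $E_t-\Delta E=E$. Let $\cA(t)$ consist of the sites of the \emph{active} units, those with $E(t,p)\ge1$. If $E(t,x)\le\Theta'$ with $\Theta'\ge2$, then units active at time $t-s$ are at distance at least $2s-\frac13\ln\Theta'$ from $x$. Hence $w(t,x)$ is at most $C\ln\Theta'$ plus the potential of the active wires within distance $\frac1{10}$ of $x$. In particular, $w\le C\ln(\Theta/h)\le\Theta/4$ where $E\le\Theta$.

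On the balls of an inactive unit at $p$ we have $E\le C$. At most three active wires are within distance $\frac1{10}$ of such a ball, and each is at distance at least $\eta/2$. So $E+w\le6\ell+C\le10\ell$ there. Moreover, $E$ is smaller at the input position closer to $\{x_2=y_2\}$ than at $p$, because $e\cosh(2a-2)<\cosh(2a)$ for $a\ge3$. So at most one input is active, and $E+w\le\ell+C\le\frac32\ell$ on the first $n$ sites of both wires. Lemma \ref{L.bar}(ii) now gives $u(t_k,(12t_k,y_2,0))\le\frac14+o(1)$. So $c^*\le12$, and we have a contradiction. \qed

\section{Proof of Theorem \ref{T.3}}\label{S7}

For $d\ge4$, a line of heat sources has bounded potential and can carry a signal without igniting its surroundings. This is the mechanism behind the examples in \cite{Z2}. We build a network of such lines with a gate on each edge. The gates are so close to critical that tiny long-range perturbations open or close them. We use this to confine far-travelling signals to ever sparser subnetworks, whose total heat is too small to accelerate the main front.

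\subsection{A hierarchical network}
A \emph{half-edge at $x$} is the closed segment from a vertex $x$ to the midpoint of an edge at $x$. The next lemma is proved in Appendix \ref{SA}.

\begin{lemma}\label{L.net}
There are $c_*\in(0,1)$ and a stationary random $\frac12$-separated set $V\subseteq\R^d$ with finite range of dependence such that the following hold. Each point of $\R^d$ is within distance $\frac94$ of $V$. In the graph $G$ that joins $x,x'\in V$ when $|x-x'|\le20$ and $|x_1-x_1'|\ge1$, two half-edges at different vertices are at distance at least $c_*$ unless they form one edge.
\end{lemma}

Let $b$ be a large constant and let $L$ be large. For $k\ge0$, let $G_k$ be the image of an independent copy of $G$ under $D_k:=L\operatorname{diag}(b^{2k},b^k,\dots,b^k)$. Let $V_k$ be its vertex set and let $|x|_k:=|D_k^{-1}x|$. Then $|x|_{k+1}\le|x|_k/b$ and $|x|\ge Lb^k|x|_k$.

Divide an edge $e\in G_{k+1}$ into equal pieces with $x_1$-extent in $[7Lb^{2k},8Lb^{2k}]$. Replace the division points, including the endpoints, by the $|\cdot|_k$-nearest points of $V_k$, with ties broken lexicographically. This gives a path $\pi(e)$ in $G_k$ that is increasing in $x_1$ and has fewer than $3b^2$ edges. Removing its middle edge $\mu(e)$ (the first one if there are two) splits it into two \emph{arms}, one for each endpoint of $e$.

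For $x\in V_{k+1}$, let $N(x)$ be the set of vertices on the arms for $x$. These arms share a vertex, and they lie within $|\cdot|_{k+1}$-distance $C/b$ of the half-edges at $x$. So the sets $N(x)$ are pairwise disjoint, and $\mu$ is injective. Define \emph{clusters} of level $k$ by $C(x):=\{x\}$ for $x\in V_0$ and $C(x):=\bigcup_{y\in N(x)}C(y)$ for $x\in V_k$, $k\ge1$. The \emph{bridge} of $e=\{x,x'\}\in G_k$ is the edge $\mu^k(e)\in G_0$, which joins $C(x)$ to $C(x')$.

By induction, the half-edges of $G_0$ at vertices of $C(x)$ lie within $|\cdot|_k$-distance $c_*/10$ of the half-edges of $G_k$ at $x$, and so within $11$ of $x$. Similarly, the midpoint $g$ of the bridge of $e$ is within $|\cdot|_k$-distance $c_*/10$ of that of $e$. Hence
\begin{equation}\label{7.1}
\text{half-edges of level $k$ clusters other than $C(x),C(x')$ avoid $B_{c_*Lb^k/2}(g)$.}
\end{equation}

The \emph{rank} of an edge of $G_0$ is the largest $k$ for which it is the bridge of some $e\in G_k$. The density of edges of $G_k$ tends to $0$, so almost surely all ranks are finite, and we discard the remaining $\omega$. We call the edge \emph{open} if this $e$ lies on $\pi(e')$ for some $e'\in G_{k+1}$, and \emph{closed} otherwise. If it is open, both endpoints of $e$ lie in one set $N(\cdot)$. The bridges of all edges on arms are open.

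\subsection{The reaction}
Consider an edge of $G_0$ with midpoint $g$ and unit direction $\nu$. We put \emph{ordinary} sites at the points $g\pm(D+i)\nu$, $i\in\mathbb N_0$, that lie on it, and a \emph{gate} at $g$. All balls $B_z$ have radius $1$. Ordinary sites have $\chi_z:=\chi(\cdot-z)$ and the constant threshold $\vartheta:=\frac14\inf_{B_3}\int_0^1p_s*\one_{B_{1/2}}ds$. Gates have $\chi_g:=\kappa\chi(\cdot-g)$.

Let $W^\pm$ be the potential of the infinite row $g\pm(D+\mathbb N_0)\nu$. Since $d\ge4$, we can fix $D\ge3$ so that $W^\mp\le\vartheta/2$ on $\{\pm(x-g)\cdot\nu\ge-1\}$. There is $w_0>0$ such that $W^\pm\ge4w_0$ on $B_g$, and $W^\pm-W^\mp\ge4w_0$ on $B^\pm:=B_{1/8}(g\pm\frac38\nu)$. Let $c_1:=\inf_{B_{D+2}}\int_0^1p_s*\one_{B_{1/8}}ds$, and fix $\kappa\ge\max\{2,6\vartheta/c_1\}$ and $\Lambda\ge\max\{\kappa/w_0,2/c_1\}$. It remains to choose, in this order, a large $\Theta$, a small $\delta$, and a large $L$. Constants $C$ do not depend on these three unless we say so.

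For $A\subseteq V_0$, let $S(A)$ consist of the ordinary sites on half-edges at vertices of $A$, and the gates of edges with both endpoints in $A$. For a set $S$ of sites let $\phi_S:=\sum_S(\chi_z+\one_{B_z})$.

\begin{lemma}\label{L.thin}
If all sites in $S$ lie on half-edges of level $k$ clusters, then
\begin{equation}\label{7.2}
p_{2s}*\phi_S\le C(1+s)^{-11/8}
\end{equation}
for $s\le(Lb^k)^2$. If only one cluster is involved, this holds for all $s$.
\end{lemma}

\begin{proof}
For $x\in V_{i+1}$, a hyperplane $\{x_1=\text{const}\}$ meets the half-edges of at most $C_*$ of the clusters $C(y)$, $y\in N(x)$, with $C_*$ independent of $b$. By induction, it meets at most $CC_*^i$ half-edges of a level $i$ cluster. Edges of $G_0$ have slope at most $20$, so such a cluster has at most $CC_*^ir$ sites in a ball of radius $r\ge1$. Given $r\le Lb^k$, take the least $i\ge0$ with $r\le Lb^i$. The ball then meets at most $C$ clusters of level $i$. If $b\ge C_*^4$, it therefore contains at most $Cr^{5/4}$ sites of $S$. For a single cluster, this bound also holds for $r>Lb^k$. Taking $r=\max\{1,\sqrt s\}$ yields \eqref{7.2}, because $\frac d2-\frac58\ge\frac{11}8$.
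\end{proof}

Since $p_s(x)\le Ce^{-|x|^2/8s}p_{2s}(x)$, the bound \eqref{7.2} for all $s$ has two consequences. First, $S$ has potential at most $C$, and its sites at distance at least $\rho$ from a point contribute at most $C\rho^{-3/4}$ there. Second, let $\zeta>0$ satisfy $\zeta(t',x')\le\zeta(t,x)(1+|x-x'|+|t-t'|^{1/2})^{1/2}$. Then $\int_0^\infty p_s*(\phi_S\zeta(t-s,\cdot))\,ds\le C\zeta$, because $\frac{11}8-\frac14>1$. So for small $\delta$ and bounded $Z\ge0$, iteration gives
\begin{equation}\label{7.3}
Z\le\zeta+\delta\int_0^\infty p_s*\big(\phi_SZ(t-s,\cdot)\big)ds\qquad\Longrightarrow\qquad Z\le2\zeta.
\end{equation}

Let $S=S(C(x))$. The function $\Psi_z$ is $\delta$-Lipschitz in $v$ and vanishes off $B_z$. So the equation $U=\Gamma*\sum_S\Psi_z(\cdot,U)$ has a unique bounded solution $U_S$, which is Lipschitz uniformly in $S$. Let $v_S$ be the solution with reaction $\sum_S\Psi_z$ and zero initial datum. Then \eqref{7.3} with $\zeta=C(1+t_+)^{-1/4}$ gives
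\begin{equation}\label{7.4}
v_S\ge U_S-C(1+t)^{-1/4}.
\end{equation}
If $S'\supseteq S$ comes from another cluster and $S'\setminus S$ avoids $B_\rho(g)$, then \eqref{7.3} with $\zeta=\zeta_\rho:=C\rho^{-1/2}(1+|x-g|)^{1/2}$ gives
\begin{equation}\label{7.5}
|U_{S'}-U_S|\le C\rho^{-1/2}\qquad\text{on }B_g.
\end{equation}

Let $g$ be the gate of an edge of rank $k$, and let $j:=\lfloor k/2\rfloor$. This edge joins two level $j$ clusters $C^\pm$, with $C^\pm$ on the side of $\pm\nu$. Let $U^\pm:=U_{S(C^\pm)}$ and $\eps_k:=(Lb^j)^{-1/4}$, and define
\[
\vartheta_g:=\max\{U^+,U^-\}+\begin{cases}\eps_k&\text{if the edge is closed},\\-\eps_k&\text{if the edge is open}.\end{cases}
\]
On $B_g$ we have $|U^\pm-W^\pm|+\eps_k\le C\delta\Theta+CL^{-1/4}\le w_0$. Hence $3w_0\le\vartheta_g\le\vartheta$, and $U^\pm\ge U^\mp$ on $B^\pm$. This completes the definition of $f$, which satisfies \textbf{(H)}.

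To approximate $f$, fix $k$. Give each gate of rank at least $k$ the threshold $\max\{U^+,U^-\}$ computed from its two clusters of level $\lfloor k/2\rfloor$. The resulting reaction is determined at each point by $V_0,\dots,V_k$ within distance $CLb^{2k}$, so its range of dependence is at most $CLb^{2k}$. By \eqref{7.1} and \eqref{7.5}, it differs from $f$ by at most $Cb^{-k/8}$. This yields the reactions $f_n$, with a constant depending on $L$.

\subsection{The main front is slow}
Let $c:=2\sqrt\delta$ and $E:=\Theta e^{-\sqrt\delta(x_1-ct)}$, so that $E_t-\Delta E=\delta E$. We call $x_1-ct$ the \emph{lead} of $x$ at time $t$. Let $A(t)$ be the union of all $C(x)$ with $k\ge0$ and $x\in V_k$ of lead at most $100Lb^{2k}$. We verify the hypotheses of Lemma \ref{L.bar}(ii) for $\cA(t):=S(A(t))$.

Observe that for $k\ge1$,
\begin{equation}\label{7.6}
\parbox{0.8\textwidth}{if a half-edge at $p\in A(t)$ contains a point with lead above $111Lb^{2k-2}$, then $p$ lies in a level $k$ cluster contained in $A(t)$.}
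\end{equation}
We claim that \eqref{7.2} holds at $x$ for $S=\cA(t-s)$ whenever $x_1\ge ct$. For $s\le L^2$ this is Lemma \ref{L.thin} with $k=0$. If $L^2b^{2k-2}<s\le L^2b^{2k}$ with $k\ge1$, then sites within distance $cs/2$ of $x$ have lead at least $cs/2>111Lb^{2k-2}$ at time $t-s$. So Lemma \ref{L.thin} applies to them by \eqref{7.6}. The other sites contribute at most $Ce^{-c^2s/C}\le Cs^{-11/8}$, because $L$ is large.

It follows that $w\le C$ where $E\le\Theta$, and we choose $\Theta\ge4C$. It also follows that sites at distance at least $\rho$ contribute at most $C\rho^{-3/4}$ to $w$ there.

Now let $z\notin\cA(t)$. Its lead is at least $89L$, so $E\to0$ on $B_z$ as $L\to\infty$. If $z$ is ordinary, the only sites of $\cA(t)$ within distance $c_*L$ are ordinary sites on the other half of the same edge. Hence $E+w\le\vartheta/2+o(1)\le\vartheta$ on $B_z$. If $z$ is the gate of an edge with no endpoint in $A(t)$, then $E+w=o(1)\le\vartheta_z$ on $B_z$.

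It remains to consider the gate $g$ of an edge with endpoints $p\in A(t)$ and $p'\notin A(t)$. Let it have rank $k$ and be the bridge of $\{x,x'\}\in G_k$, with $p\in C(x)$. Then $x'$ has lead above $100Lb^{2k}$. So all points of the half-edges of $C(x)$, and of $B_{c_*Lb^k}(g)$, have lead above $68Lb^{2k}$.

This edge is closed. Otherwise $x,x'\in N(X)$ for some $X\in V_{k+1}$. By the above, $p$ belongs to $A(t)$ through a cluster of level at least $k$. If that level exceeds $k$, the cluster contains $C(X)$. If it equals $k$, then $x$ has lead at most $100Lb^{2k}$, so $X$ has lead at most $100Lb^{2k+2}$. In both cases $p'\in C(X)\subseteq A(t)$, a contradiction.

Say $p\in C^-$, and let $S:=S(C^-)$ and $\rho:=c_*Lb^j/2$ with $j=\lfloor k/2\rfloor$. By \eqref{7.6} and \eqref{7.1} at level $j$, and since $C^+\not\subseteq A(t)$, the set $\cA(t)\setminus S$ avoids $B_\rho(g)$. On the balls of $S\cup\{g\}$ and at times up to $t$, we also have $E\le\rho^{-1/2}$ when $L$ is large. Let $Z:=(E+w-U^-)_+$ on this space-time set, and $Z:=0$ elsewhere. By Duhamel's formula, $Z$ satisfies the hypothesis of \eqref{7.3} with $\zeta=\zeta_\rho$. Hence on $B_g$,
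\[
E+w\le U^-+C\rho^{-1/2}\le U^-+\eps_k\le\vartheta_g.
\]
Lemma \ref{L.bar}(ii) now gives $u\le\frac14+e^{-\sqrt\delta(x_1-ct)}$, so \eqref{6.1} would force $c^*\le c$.

\subsection{Fast signals}
We use Lemma \ref{L.bar}(i) throughout, and we have $\delta\Theta\le\frac12$. A lit ordinary site raises $v$ to $2\vartheta$ within distance $3$ after time $1$. So it lights all ordinary sites within distance $2$. Hence if one site of $S(\{p\})$ is lit, all of them are after time $CL$. If this is the case at both ends of an edge, then after time $C$ we have $v\ge W^++W^--w_0\ge\vartheta_g+2w_0$ on $B_g$, so its gate is lit.

Consider an open edge of rank $k$, and assume that $S:=S(C^-)$ is lit. Take $S'=\{g\}$ in Lemma \ref{L.bar}(i), and let $y(t):=\inf_{B^-}(\underline v(t,\cdot)-\vartheta_g)$. The function $\underline v$ is at least $v_S$ plus the heat released by the gate. By \eqref{7.4}, for $t\ge C\eps_k^{-4}=CLb^j$ we get $y(t)\ge\eps_k/2$ and
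\[
y(t+1)\ge\eps_k/2+c_1\min\{\kappa/2,\Lambda y(t)\}.
\]
Since $c_1\Lambda\ge2$, we have $\Lambda y\ge\kappa/2$ after a further time $C\ln(1/\eps_k)$. One time unit later, $\underline v\ge c_1\kappa/2\ge3\vartheta$ on $B_{D+1}(g)$. So the gate and the first site beyond it are lit within time $CLb^j$. The same holds with the sides exchanged.

Let $t_k$ be the longest time needed to light $S(C)$, for a level $k$ cluster $C$, once $S(\{p\})$ is lit for some $p\in C$. Any two points of $N(x)$ are joined by at most $3b^2$ edges on arms. So $t_{k+1}\le(3b^2+1)(t_k+CLb^k)+C$, and hence $t_k\le CL(4b^2)^k$. An open edge of rank $i$ is therefore crossed within time $t_{\lfloor i/2\rfloor}+CLb^{i/2}\le CL(2b)^i$.

For $k\ge1$, pick $x,x'\in V_k$ with $|x+3D_ke_1|_k\le\frac94$ and $|x'-x-17D_ke_1|_k\le\frac94$. Then $e:=\{x,x'\}\in G_k$. Repeated application of $\pi$ turns $e$ into a path in $G_i$ for each $i<k$. This path is increasing in $x_1$, so it has at most $21b^{2(k-i)}$ edges. On the path in $G_0$, all edges before the bridge of $e$ are open with ranks below $k$, and at most $21b^{2(k-i)}$ of them have rank $i$.

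This path starts at a vertex with $x_1\le-Lb^{2k}/2$, so a site there is lit at time $0$. The bridge of $e$ lies in $\{x_1\ge Lb^{2k}\}\cap B_{CLb^{2k}}$, and a site on it is lit by the time
\[
CL+\sum_{i<k}21b^{2(k-i)}\,CL(2b)^i\le C_1Lb^{2k}.
\]
There $u\ge\vartheta/\Theta$, so \eqref{6.1} would force $c^*\ge1/C_1$. The constant $C_1$ does not depend on $\delta$ or $L$. Choosing $\delta$ with $2\sqrt\delta<1/C_1$ now gives a contradiction. \qed

\appendix
\section{Proof of Lemma \ref{L.net}}\label{SA}

Holroyd and Liggett \cite{HL} constructed a stationary $1$-dependent proper $4$-coloring of $\Z$. Their extension of it to other graphs (see also \cite{Tim}) yields the following. Let $X$ be a random $s$-separated set with range of dependence at most $r$. Then $X$ can be colored with boundedly many colors, in a translation covariant way, so that points within distance $60s$ get different colors and the colored set has range of dependence at most $r+Cs$.

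Indeed, join such points by edges oriented lexicographically. Label $(x,y)$ by $(i,j)$ if $y$ is the $i$th out-neighbor of $x$ and $x$ is the $j$th in-neighbor of $y$. Edges with a given label form disjoint oriented paths. Color all these paths, including isolated vertices, by independent copies of the $4$-coloring, and give each point its tuple of colors. Given $X$, the colors in two sets at distance more than $60s$ are independent. Their law in each set depends only on $X$ within distance $Cs$ of it, which proves the claim.

Going through the colors in order, we can greedily select a maximal $2s$-separated subset of $X$, with range of dependence at most $r+Cs$. Starting from $2^{-n}\Z^d$ and doing this $n$ times gives a $1$-separated set. It is invariant in law under $2^{-n}\Z^d$, it comes within distance $2+\sqrt d\,2^{-n}$ of every point, and its range of dependence is bounded uniformly in $n$. A subsequential limit in law is a stationary $1$-separated set with finite range of dependence that comes within distance $2$ of every point.

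Color this set once more, and move its points by at most $\frac14$, one color after another. Each point goes to the lexicographically first position that maximizes its least distance to the affine hulls of at most three previously placed points within distance $50$. There are boundedly many such hulls, each of dimension at most $2$, so this distance is at least some $c>0$. Let $V$ be the resulting set.

The endpoints of any two edges of $G$ at distance at most $1$ then range, up to translation, over a compact family of affinely independent tuples. So two such edges can meet only at a common endpoint. Half-edges at different vertices are therefore disjoint unless they form one edge, and compactness yields $c_*$. \qed

\end{document}
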